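# Mean field fracture in disordered solids: when can equilibrium and marginal avalanches be told apart?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A slowly loaded disordered solid can break by leaving each metastable state when it loses stability, or by always occupying its ground state. For the fiber bundle model with a series spring, these two strategies have been argued to share their avalanche exponents. We compare the probability laws of the *complete* failure records, which list the size and the load of every avalanche in a bundle of $N$ elements. Let $\varepsilon$ be the distance from the brittle-to-ductile transition, positive on the ductile side, and let $\mu=N^{2/5}\varepsilon$. We prove that the total variation distance between the two laws is of exact order $\mu^{-5/4}$ for $\mu\ge1$. It stays away from both 0 and 1 for bounded $\mu$, and approaches 1 exponentially in $|\mu|^{5/2}$ as $\mu\to-\infty$. Thus the strategies are statistically indistinguishable precisely in the ductile phase. As a consequence, we prove that critical ground-state avalanches have exponent $9/4$, with the same amplitude as the marginal ones.

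## 1. Introduction

Failure of a heterogeneous solid proceeds through bursts of microfracture, whose statistics are often used to infer the mechanism of damage. Such inference is meaningful only if different mechanisms leave different statistical traces. A basic test is the comparison of two extreme responses to slow loading. Under *marginal stability* (MS) the system stays in a local energy minimum until that minimum disappears. Under *global minimization* (GM) it always occupies the ground state.

The MS response of the equal load sharing fiber bundle is well understood. Hemmer and Hansen [1] found the burst distribution and its exponent $5/2$. Hidalgo et al. [2] showed that an inflection point of the constitutive curve changes the exponent to $9/4$. Baró and Corral [3] describe the underlying Poisson branching process for a wider class of mean-field models.

Borja da Rocha and Truskinovsky [4] studied a bundle loaded through a spring, whose stiffness drives a transition from brittle to ductile failure. Using simulations and an approximate random walk argument, they concluded that MS and GM have the same critical exponent $9/4$. They also measured an avalanche cut-off close to $N^{0.8}$. Similar "superuniversality" has been discussed for the random field Ising model [5, 6]. The mean-field argument in [5] rests on the uniqueness of the averaged response. Individual avalanches, however, live on a scale where several states coexist, and one sample generally produces different avalanches under the two strategies.

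The closest rigorous result known to us is Bertoin's theorem on the Burgers equation [7]. In the present language, it identifies the increments of the GM and MS responses in law when the force landscape is a spectrally negative Lévy process. Related exact results concern the Brownian force model [8] and the area of the exponential random walk [9]. These results require statistical homogeneity. A finite bundle is not homogeneous, and its transition is caused by the variation of the threshold density.

In this paper we determine how far the equivalence of MS and GM extends in the finite bundle. In the ductile phase it holds for every observable at once: no test based on the whole failure record does asymptotically better than a coin toss. We find the exact order of the best test's advantage. We also show that the equivalence breaks down at the critical point, although the limiting size distributions still coincide there.

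The paper is organized as follows. Section 2 recalls the model and Section 3 states the results. In Section 4 we obtain the exact laws of the two records and compare them avalanche by avalanche. Section 5 treats the ductile, critical and brittle regimes. The size distribution is derived in Section 6, and Section 7 contains our conclusions.

## 2. The model

Consider $N$ parallel breakable elements with independent, identically distributed thresholds, ordered as $x_1<\dots<x_N$. The bundle is in series with a spring of dimensionless stiffness $\lambda_f$, and the total elongation $z$ is controlled. As shown in [4], the equilibrium branch with $k$ broken elements has energy per element

$$\mathcal H(k,z)=\frac{\lambda_fz^2}{2}-\frac{\lambda_f\Lambda z^2}{2a_k}+\frac1{2N}\sum_{i\le k}x_i^2,\qquad a_k=1+\Lambda-\frac kN .\tag{1}$$

Here $\Lambda>0$ measures the stiffness of the spring relative to that of the bundle. The intact elements have elongation $\lambda_fz/a_k$.

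### 2.1 Response strategies

Under MS the system leaves branch $k$ when $\lambda_fz=a_kx_{k+1}$. Under GM it minimizes (1) over $k$. The averaged responses found in [4] differ by a constant factor in the unit of $z$. We remove this factor by defining the *load*

$$\zeta=\lambda_fz\quad\text{(MS)},\qquad \zeta=(\lambda_f\Lambda)^{1/2}z\quad\text{(GM)}.$$

Put $t=\log x$, let $n(t)$ count the log-thresholds not exceeding $t$, and introduce the sawtooth function

$$Z(t)=e^ta_{n(t)} .$$

MS selects the first point at which $Z$ exceeds $\zeta$. GM selects the minimizer of $\int_0^x(Z-\zeta)\,dx'$. Indeed, this integral equals $\min_k\big[a_kx^2/2+(2N)^{-1}\sum_{i\le k}x_i^2\big]-\zeta x$, and minimizing over $x$ returns (1) up to a term independent of $k$. In both cases branch $k$ corresponds to $x=\zeta/a_k$.

An avalanche from $k$ to $k+\Delta$ at load $\zeta$ jumps over the interval $[t_-,t_+]$, where $e^{t_-}=\zeta/a_k$ and $e^{t_+}=\zeta/a_{k+\Delta}$. We call this interval its *span*. It contains the $\Delta$ broken thresholds, and

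$$\frac{\Delta}{N(1+\Lambda)}\le t_+-t_-\le\frac{\Delta}{N\Lambda},\qquad t_+-t_-\le\log(1+1/\Lambda).\tag{2}$$

Let $\zeta(t)$ equal the avalanche load on each span and $Z(t)$ elsewhere, and define

$$V(t)=Ne^{-t}\big(\zeta(t)-Z(t)\big).$$

Under MS, $\zeta(t)$ is the running maximum of $Z$, so $V\ge0$. Under GM, each span obeys the Maxwell rule

$$\int_{t_-}^{t_+}Ve^{2t}dt=0 .\tag{3}$$

### 2.2 Brittle to ductile transition

Let $q$ and $P$ be the density and distribution function of a log-threshold, and let $\bar P=1-P$. We write

$$a(t)=\Lambda+\bar P,\quad b=a-q,\quad \ell=t+\log q,\quad \kappa=\ell',\quad F=n-NP .$$

The averaged sawtooth is $\bar Z=e^ta$, and

$$Z=\bar Z-e^tF/N,\qquad \bar Z'=e^tb,\qquad b'=-q\kappa .$$

The parameter $\Lambda$ ranges over a fixed interval $[\Lambda_1,\Lambda_2]\subset(0,\infty)$, and $T=\log(1+1/\Lambda_1)$. Let $m(t)$ and $\bar q(t)$ be the suprema over $[t-T,t+T]$ of $1+|\kappa|+|\kappa'|$ and of $q$. We assume the following.

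**(A1)** The density $q$ is positive and $C^2$. For every $j\ge 0$, $m^j\bar q$ decays exponentially as $|t|\to\infty$.

**(A2)** The function $q-\bar P$ has a unique global maximum $\Lambda_c>0$, attained at $t_c$ with negative second derivative.

Both hold for the Weibull law $\bar P=\exp(-x^\rho)$ used in [4], for which $\Lambda_c=\rho e^{-1-1/\rho}$. Setting $\varepsilon=\Lambda-\Lambda_c$, we have

$$b(t)-\varepsilon\asymp\min\{(t-t_c)^2,1\},\qquad \kappa(t_c)=0.\tag{4}$$

The bundle is ductile for $\varepsilon>0$ and brittle for $\varepsilon<0$. Positive constants $c,C$ depend only on $q,\Lambda_1,\Lambda_2$ and may change from line to line.

## 3. Avalanche records

The *record* of a sample is the list $(\Delta_1,\zeta_1),(\Delta_2,\zeta_2),\dots$ of all its avalanches, up to complete failure. Let $d_N$ be the total variation distance between the laws of the MS and GM records. If the strategy is chosen by a fair coin, the best guess based on the record is correct with probability $(1+d_N)/2$.

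**Main result.** *Assume (A1) and (A2), and put $\mu=N^{2/5}\varepsilon$. For all large $N$, uniformly in $\Lambda\in[\Lambda_1,\Lambda_2]$,*

$$c\,\mu^{-5/4}\le d_N\le C\mu^{-5/4}\qquad(\mu\ge1),\tag{5}$$

$$c\le d_N\le1-c\qquad(|\mu|\le1),\tag{6}$$

$$d_N\ge c,\qquad c\,e^{-C|\mu|^{5/2}}\le1-d_N\le C\,e^{-c|\mu|^{5/2}}\qquad(\mu\le-1).\tag{7}$$

In particular, $d_N\to0$ if and only if $\mu\to+\infty$, and $d_N\to1$ if and only if $\mu\to-\infty$. At a fixed ductile $\Lambda$, $d_N\asymp N^{-1/2}$.

**Size distribution.** *Fix $\Lambda\ge\Lambda_c$, and let $D(\Delta)$ count the avalanches of size $\Delta$. Under both strategies,*

$$\frac{\mathbb E D(\Delta)}N\to p_a(\Delta)=\frac{\Delta^{\Delta-1}}{\Delta!}\int(1-g)\,g^{\Delta-1}e^{-g\Delta}\,q\,dt,\qquad g=q/a .\tag{8}$$

*At $\Lambda=\Lambda_c$, as $\Delta\to\infty$,*

$$p_a(\Delta)\sim\frac{\Gamma(3/4)\,q(t_c)}{2^{3/4}\sqrt{\pi\gamma}}\,\Delta^{-9/4},\qquad\gamma=\frac{b''(t_c)}{2q(t_c)} .\tag{9}$$

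*Moreover, at $\Lambda=\Lambda_c$ the total variation distance tends to zero once any fixed neighborhood of the load $\bar Z(t_c)$ is deleted from both records.*

For MS, (8) is the Hemmer–Hansen formula with a spring added. The new assertion is that it holds for GM.

## 4. Avalanche as a random walk

### 4.1 Exact weights

On the span of an avalanche $(k,\Delta,\zeta)$ we use the coordinate $w=N(a_k-\zeta e^{-t})\in[0,\Delta]$. If the thresholds are at $w_1<\dots<w_\Delta$, then

$$V(w)=\#\{i:w_i\le w\}-w,\qquad q\,dt=e^{\ell}\,dw/(N\zeta).$$

Under either strategy, a given record occurs exactly when each of its avalanches satisfies the internal conditions below. Increasing loads make the spans disjoint and ordered, so there is no further constraint. The density of the record with respect to $\prod_jd\log\zeta_j$ is therefore

$$N!\prod_jW(k_j,\Delta_j,\zeta_j),\qquad k_j=\Delta_1+\dots+\Delta_{j-1},\qquad \zeta_1<\zeta_2<\cdots .\tag{10}$$

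**MS dynamics.** The conditions are $w_1=0$ and $w_j\le j-1$. By the classical cycle lemma [10], this cell has volume $v_\Delta=\Delta^{\Delta-1}/\Delta!$. Its weight is

$$W^{MS}=(N\zeta)^{-\Delta}Na_k\int_{\rm cell}e^{\sum\ell(w_i)}\,dw_2\cdots dw_\Delta .\tag{11}$$

**GM dynamics.** Put $\varphi(w)=(a_k-w/N)^{-2}=x^2/\zeta^2$. By (1), the energy of branch $k+j$ exceeds that of branch $k$ by $\zeta^2A_j/2N$, where

$$A_j=\sum_{i\le j}\varphi(w_i)-\int_0^j\varphi\,dw .$$

The cell $K[\varphi]$ is thus defined by $A_j\ge0$ for $j<\Delta$ and $A_\Delta=0$. The last equation determines $\zeta$. With $M=\int_0^\Delta\varphi\,dw=\Delta/(a_ka_{k+\Delta})$ and the Dirac function $\delta_D$, we obtain

$$W^{GM}=(N\zeta)^{-\Delta}\,2M\int_{K[\varphi]}e^{\sum\ell(w_i)}\,d\tau_\varphi,\qquad d\tau_\varphi=\delta_D(A_\Delta)\,dw_1\cdots dw_\Delta .\tag{12}$$

The cell and its measure make sense for any increasing $\varphi$, and the cell has a second description. Let

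$$J(w)=\int_0^wV\,d\varphi=\sum_i\big(\varphi(w)-\varphi(w_i)\big)_+-\int_0^w\big(\varphi(w)-\varphi(w')\big)dw' .$$

Then $J(j)\ge-A_j$ for each integer $j$. If exactly $j$ points lie in $[0,w]$, then also $J(w)\le-A_j$, with equality only when $w=j$. Hence $K[\varphi]$ is the set on which $J\le0$ and $J(\Delta)=0$.

### 4.2 Comparison of the weights

In this subsection $m$ denotes the supremum of $1+|\kappa|+|\kappa'|$ over the span, and $\theta=m\Delta^{5/2}/N^2$. We show that for $\theta$ below a small constant $\theta_0$,

$$W^{GM}\ge(N\zeta)^{-\Delta}N\sqrt{a_ka_{k+\Delta}}\;v_\Delta\exp\Big(\int_0^\Delta\ell\,dw-C\theta^{3/4}\Big).\tag{13}$$

Set $\delta=(\Delta/N)^2$ and $\Xi=2\theta^{-1/4}\Delta^{1/2}\ge2$, so that $m\delta\Xi=2\theta^{3/4}$.

**An exactly solvable cell.** Let $\tilde\varphi$ have derivative proportional to $e^{\alpha w}$, with $\alpha>0$ chosen so that $\tilde\varphi'=\varphi'$ at $w=0$ and $w=\Delta$. Since $(\log\varphi')''=O(N^{-2})$, we have $\tilde\varphi'/\varphi'=1+O(\delta)$.

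Place $\Delta$ points on a circle of length $\Delta$ and extend $V$ periodically. The function

$$Y(u)=\alpha\int_{-\infty}^uV(w)e^{\alpha(w-u)}dw$$

is continuous and periodic, and $Y'=\alpha(V-Y)$. Cutting the circle at $u$ replaces $V$ by $V(u+\cdot)-V(u)$. The corresponding $J(w)$ is a positive multiple of

$$e^{\alpha w}\big[Y(u+w)-V(u)\big]-\big[Y(u)-V(u)\big].$$

So the cut configuration lies in $K[\tilde\varphi]$ exactly when $Y(u)=V(u)$ and $u$ is a global maximizer of $Y$. The first condition follows from the second, because $Y'$ jumps only upward. Two maximizers would force $A_j=0$ for some $0<j<\Delta$, which is a null event. Almost every configuration therefore has exactly one admissible cut.

Under rotation, $A_\Delta$ changes at the rate $\sum\tilde\varphi'(w_i)$. As $\tilde\varphi'$ is an affine function of $\tilde\varphi$, this rate has the constant value $\Psi=\tilde\varphi(\Delta)-\tilde\varphi(0)$ on the cell. All ordered configurations together have volume $\Delta^\Delta/\Delta!$, so

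$$\tau_{\tilde\varphi}\big(K[\tilde\varphi]\big)=v_\Delta/\Psi .\tag{14}$$

This extends the familiar formula for the volume of the regular permutohedron [11].

The argument also shows that the normalized $\tau_{\tilde\varphi}$ is the law of a uniform sample cut at the maximizer of $Y$. We now use the Dvoretzky–Kiefer–Wolfowitz (DKW) inequality [12]: an empirical distribution function of $n$ points deviates by more than $s$ with probability at most $2e^{-2ns^2}$. Since the oscillation of $V$ does not depend on the cut, the subset $K_0$ on which $|V|\le\Xi$ carries a fraction at least $1-2\exp(-2\theta^{-1/2})$ of (14). On $K_0$ we have $|w_i-i|\le\Xi$.

**Return to the true cell.** For a point of $K_0$ put $y_i=\varphi(w_i)$ and $M_i=\int_{i-1}^i\varphi\,dw$. Denote averages over $i$ by a bar, and define

$$y_i^*=\bar M+(1-\eta)(y_i-\bar y),\qquad\eta=C_1\delta\Xi/\Delta .$$

These numbers are increasing and have sum $M$. Let

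$$e_i=\int_{i-1}^i\big[(\varphi-\tilde\varphi)(w_i)-(\varphi-\tilde\varphi)(w)\big]dw .$$

Then $|e_i|\le C\delta\Xi/N$ and $\bar e=\bar y-\bar M$. Writing $\tilde A_j\ge0$ for the sums associated with $\tilde\varphi$, and using $M_{i+1}-M_i\ge c/N$, we find

$$\sum_{i\le j}(y_i^*-M_i)=\eta\sum_{i\le j}(\bar M-M_i)+(1-\eta)\Big[\tilde A_j+\sum_{i\le j}(e_i-\bar e)\Big]\ge\frac{j(\Delta-j)}N\Big(c\eta-\frac{C\delta\Xi}\Delta\Big).$$

For large $C_1$ this is nonnegative, and for small $\theta_0$ we have $\eta<1/2$. Thus $\varphi^{-1}(y^*)\in K[\varphi]$.

The map $y\mapsto y^*$ is a projection along $(1,\dots,1)$ followed by a contraction. The projection is injective, because $\tilde A_\Delta$ increases in that direction. It changes the delta measure by the average of $\tilde\varphi'(w_i)/\varphi'(w_i)$, which is $1+O(\delta)$. The contraction contributes $(1-\eta)^{\Delta-1}=e^{-O(\delta\Xi)}$.

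In the variables $y_i$, the integrand of (12) is $\prod e^{\ell}/\varphi'$. Each factor has logarithmic derivative $O(m)$, while $|y_i^*-y_i|\le C\delta\Xi/N$. Altogether,

$$\int_{K[\varphi]}e^{\sum\ell}\,d\tau_\varphi\ge e^{-Cm\delta\Xi}\int_{K_0}e^{\sum\ell}\,d\tau_{\tilde\varphi}.\tag{15}$$

**The density.** For any configuration, integration by parts gives

$$\int_0^\Delta\ell\,dw-\sum_i\ell(w_i)=\int_0^\Delta V\,\partial_w\ell\,dw .\tag{16}$$

On $K_0$ we have $\int V\tilde\varphi'dw=0$. We may therefore subtract from $\partial_w\ell$ the multiple of $\tilde\varphi'$ that agrees with it at $w=0$. The remainder is $O(m\Delta/N^2)$, so (16) is $O(m\delta\Xi)$. Finally,

$$\frac{2M}\Psi=\big(1+O(\delta)\big)\frac{2Na_ka_{k+\Delta}}{a_k+a_{k+\Delta}}=\big(1+O(\delta)\big)N\sqrt{a_ka_{k+\Delta}} .$$

Together with (12), (14) and (15), this proves (13).

### 4.3 Size of the excursions

For a scale $r\in[N^{-1/5},C]$ define

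$$\beta(t)=r^2+\min\{(t-t_c)^2,1\}.$$

Unless stated otherwise, $r=\max(|\varepsilon|^{1/2},N^{-1/5})$, so that $Nr^5=\max(|\mu|^{5/2},1)$. Call a point $t$ *regular* if

$$\frac{\bar Z(t')-\bar Z(t)}{t'-t}\ge3c_0e^t\beta(t)\qquad\text{for }0<|t'-t|\le T .$$

The average of $\min\{(u-t_c)^2,1\}$ over an interval containing $t$ is at least a constant times its value at $t$. Using also (4), we can fix $c_0$ so that the following points are regular:

- all $t$, if $b\ge c\beta$, and in particular if $\mu\ge1$;
- all $t$ with $|t-t_c|\ge L_0r$, for a large constant $L_0$, provided $L_0r\le1$;
- all $t$ with $|t-t_c|\ge L'$, for a large constant $L'$, since $q\to0$ at infinity.

Let $G$ be the event $\sup|F|\le c_1Nr^2$, with $c_1$ small. By the DKW inequality,

$$\mathbb P(G^c)\le2e^{-cNr^4},\qquad Nr^4\ge N^{1/5}.\tag{17}$$

Fix a regular $t$, write $s=\operatorname{sign}(t'-t)$, and set

$$V^*(t)=\sup_{|t'-t|\le T}\Big[s\big(F(t')-F(t)\big)-c_0N\beta(t)|t'-t|\Big].$$

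This is an increasing function of the set of thresholds. A Poisson variable of mean $N$ is at least $N$ with probability at least $1/2$, so we may replace the sample by a Poisson process at the cost of a factor 2. Its intensity is at most $CN$. The exponential martingale with parameter $c\beta(t)$, applied on each side of $t$, gives

$$\mathbb P\big(V^*(t)>v\big)\le4e^{-c\beta(t)v}.\tag{18}$$

On $G$ we have $|e^{t'-t}-1|\,|F(t')|\le c_0N\beta(t)|t'-t|$. Regularity then yields

$$sNe^{-t}\big(Z(t)-Z(t')\big)\le V^*(t)-c_0N\beta(t)|t'-t| .\tag{19}$$

Suppose that $t$ lies in a span. The left side of (19) equals $V(t)$ at $t'=t_-$, taken as a left limit, and equals $-V(t)$ at $t'=t_+$. Let $\Delta(t)$ be the size of this avalanche, and put $\Delta(t)=0$ off the spans. Using the two inequalities separately and then adding them, we get, on $G$ and for *both* strategies,

$$|V(t)|\le V^*(t),\qquad\Delta(t)\le CV^*(t)/\beta(t).\tag{20}$$

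By (2), $\Delta(t)=j$ requires $j$ thresholds within distance $\min(T,j/N\Lambda)$ of $t$. This has probability at most $(2e\bar q/\Lambda)^j$. Hence $\mathbb P(\Delta(t)>0)\le C\bar q(t)$, and the Cauchy–Schwarz inequality gives, for $j>0$,

$$\mathbb E\big[|V|^j;G\big]\le C_j\beta^{-j}\bar q^{1/2},\qquad\mathbb E\big[\Delta^j;G\big]\le C_j\beta^{-2j}\bar q^{1/2}.\tag{21}$$

Under MS the first bound uses only $t'\le t$. It therefore holds with $G$ replaced by the event $G_t$ that $|F|\le c_1Nr^2$ before time $t$.

Below, $\omega$ stands for any function of the form $Cm^j\bar q^{\,s}$ with $s>0$. By (A1),

$$\int\beta^{-k}\omega\,dt\le Cr^{1-2k}\qquad(k>1/2).\tag{22}$$

## 5. Distance between the records: asymptotic results

### 5.1 Ductile behavior

Suppose that (A1) holds and that, for some $r\in[N^{-1/5},C]$,

$$b\ge c\beta,\qquad|\kappa|\le Cm\beta^{1/2}.\tag{23}$$

We prove that

$$d_N\le C(Nr^5)^{-1/2},\tag{24}$$

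with a constant depending only on those in (A1) and (23). For $\mu\ge1$, (4) implies (23), and (24) is the upper bound in (5). All quantities in this subsection are taken under MS.

**The likelihood ratio.** By (10), $d_N=\mathbb E(1-\mathcal L)_+$, where $\mathcal L=\prod_jW_j^{GM}/W_j^{MS}$. Define

$$\tilde{\mathcal L}=\prod_j\frac{W^{GM}_j}{(N\zeta_j)^{-\Delta_j}Na_{k_j}v_{\Delta_j}\,e^{\sum\ell(w_i)}},$$

where the sum runs over the actual thresholds in avalanche $j$. Given the record, these thresholds have density proportional to $e^{\sum\ell}$ on their cell, independently for different $j$. So $\mathbb E[\tilde{\mathcal L}\mid\text{record}]=\mathcal L$, and Jensen's inequality gives $d_N\le\mathbb E(1-\tilde{\mathcal L})_+$.

Suppose that all $\theta_j\le\theta_0$, and apply (13) and (16). The factors $(a_{k+\Delta}/a_k)^{1/2}$ telescope, so

$$\log\tilde{\mathcal L}\ge\Sigma-C\sum_j\theta_j^{3/4},\qquad\Sigma=\int\kappa V\,dt-\frac12\log\frac{1+\Lambda}\Lambda .$$

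If some $\theta_j>\theta_0$, then $C\sum\theta_j^{3/4}\ge1$. Consequently,

$$d_N\le\mathbb P(G^c)+\mathbb E\big[|\Sigma|;G\big]+C\,\mathbb E\Big[\sum_j\theta_j^{3/4};G\Big].\tag{25}$$

By (2), $\sum_j\theta_j^{3/4}\le CN^{-1/2}\int m\,\Delta(t)^{7/8}dt$. By (21) and (22), the last term of (25) is at most

$$CN^{-1/2}\int\beta^{-7/4}\omega\,dt\le C(Nr^5)^{-1/2}.$$

**A sum rule.** The two terms of $\Sigma$ are of order one, and we must show that they cancel. The process $V$ is the workload of a queue, and we adapt the standard derivation of the Pollaczek–Khinchine mean. Directly from the definition of $V$,

$$d(V^2)=-2V(V+Na-F)\,dt+(2V_-+1)(Nq\,dt+dF),$$

where $V_-$ is the left limit. Multiply by $f=\kappa/2b$ and integrate by parts, noting that $V$ has compact support. Since $b'=-q\kappa$,

$$\int fq\,dt=\frac12\log\frac{b(-\infty)}{b(+\infty)}=\frac12\log\frac{1+\Lambda}\Lambda .$$

We arrive at the exact identity

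$$N\Sigma=\int(f'-2f)V^2dt+2\int fVF\,dt+\int f\,(2V_-+1)\,dF .\tag{26}$$

By (23), $|f|\le Cm\beta^{-1/2}$ and $|f'|\le Cm^2/\beta$. Write $dF=d\mathcal M-\nu F\,dt$, where $\nu=q/\bar P$ is the hazard rate and $\mathcal M$ is a martingale with bracket $(N-n)\nu\,dt$. Since $|q'/q|\le m(t)$ on $[t,t+T]$, we have $\nu\le Cm$. Also $\mathbb EF^2=NP\bar P$ and $\mathbb E(N-n)\nu=Nq$.

We now estimate (26) on $G$, using (21) and (22).

- The first integral has expected absolute value at most $\int\beta^{-3}\omega\,dt\le Cr^{-5}$.
- The terms containing $F\,dt$ contribute at most $N^{1/2}\int\beta^{-3/2}\omega\,dt\le CN^{1/2}r^{-2}$, by Cauchy–Schwarz. For the term without $V$ we use $\nu\,\mathbb E|F|\le(Nq\nu)^{1/2}$.
- The martingale term is unchanged on $G$ if we insert the predictable factor $1_{G_t}$. Its second moment is then at most $N\int\beta^{-3}\omega\,dt\le CNr^{-5}$.

Since $Nr^5\ge1$, it follows that $\mathbb E[|\Sigma|;G]\le C(Nr^5)^{-1/2}$. With (17) and (25), this proves (24).

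### 5.2 Critical behavior

**A statistic that separates the strategies.** Let $L\ge L_0$ be a large constant, and suppose that $2Lr\le1$. Until $L$ is fixed, constants do not depend on it. Put

$$I=[t_c-Lr,\,t_c+Lr],\qquad I'=(t_c+Lr,\,t_c+2Lr].$$

Let $\chi$ equal 1 on $I$, a negative constant on $I'$, and 0 elsewhere, with $\int\chi e^{2t}dt=0$. Then $|\chi|\le2$. The quantity

$$S=N\int\chi\,\big(\zeta(t)-\bar Z(t)\big)e^t\,dt=\int\chi\,(V-F)e^{2t}dt$$

is a function of the record. Evaluating it for both strategies on the same sample gives

$$S^{MS}=X+A+B^{MS},\qquad S^{GM}=X+B^{GM},\tag{27}$$

where $X=-\int\chi Fe^{2t}dt$ and $A=\int_IV^{MS}e^{2t}dt\ge0$.

By (3), the integral of $V^{GM}e^{2t}$ over $I$ is minus its integral over those parts of the spans meeting $I$ that lie outside $I$. So both remainders involve only regular points. On $G$,

$$|B^{MS}|+|B^{GM}|\le B^*=C\int_{Lr\le|t-t_c|\le T+1}V^*dt .$$

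From (18) and Jensen's inequality,

$$\mathbb EB^*\le C/(Lr),\qquad\mathbb E\,e^{crB^*}\le C .\tag{28}$$

The variable $X$ is a sum of $N$ independent centered terms. Before centering, each is bounded by $CLr$ and vanishes unless its threshold lies in $I\cup I'$. Hence $\mathbb EX^2\le C\sigma^2$, where $\sigma^2=N(Lr)^3$.

Because $\zeta^{MS}(t)\ge Z(t-s)$ for $s>0$,

$$V^{MS}(t)\ge F(t)-F(t-s)-N\int_{t-s}^te^{u-t}b\,du-s|F(t-s)| .\tag{29}$$

Take $|t-t_c|\le r$ and $s=1/(Nr^4)\le r$. On $G$, the last two terms are at least $-Cr^{-2}$. The increment of $F$ is a centered binomial variable with variance of order $r^{-4}$, and $r\le1/(2L)$ is small. By the Berry–Esseen theorem, $V^{MS}(t)\ge r^{-2}$ with probability bounded below. Integrating over $t$, we find a constant $c_2\le1$ such that $\mathbb P(A\ge c_2/r)\ge c_2$.

Choose $H$ with $\mathbb P(|X|>(H-1)\sigma)\le c_2/2$, and let $h(y)=\max(-H,\min(y,H))$. This function is increasing and 1-Lipschitz, and $r\sigma\ge1$. Therefore

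$$2Hd_N\ge\mathbb Eh(S^{MS}/\sigma)-\mathbb Eh(S^{GM}/\sigma)\ge\frac{c_2^2/2-C/L}{r\sigma}-4H\,\mathbb P(G^c).$$

Fixing $L$ large and using (17), we obtain

$$d_N\ge c\,(Nr^5)^{-1/2}.\tag{30}$$

It remains to prove (30) for $\varepsilon>0$ and $2Lr>1$, where $r\asymp1$. Consider the load at which element $i=\lceil N/2\rceil$ breaks. Under MS it is $\max_{j\le i}a_{j-1}x_j$. Under GM, the condition $A_1\ge0$ for the avalanche containing $i$ bounds it by $\max_{j\le i}(a_{j-1}a_j)^{1/2}x_j$. The two log-loads therefore differ by at least $1/[2N(1+\Lambda)]$, always in the same direction.

Since $\bar Z$ is increasing, the DKW inequality shows that the MS log-load fluctuates by $O(N^{-1/2})$ around a constant. Applying $h$ to the centered log-load multiplied by $N^{1/2}$ gives $d_N\ge cN^{-1/2}$. This completes (5) and the lower bound in (6).

**The two laws still overlap.** We modify the disorder near $t_c$ so that the bundle becomes ductile. Let $\psi$ be smooth and supported in $[-4,4]$, with $\psi'=1$ on $[-1,1]$ and $\psi'\ge-1$ everywhere. Choose $c_3$ with $b-\varepsilon\ge c_3\min\{(t-t_c)^2,1\}$. For $R=L_1r$, with $L_1$ a large constant, set

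$$P^\circ=P-\phi,\qquad\phi(t)=\tfrac14c_3R^3\,\psi\big((t-t_c)/R\big).\tag{31}$$

Suppose first that $R$ is below a small constant. Then $q^\circ=q-\phi'$ is a density satisfying (A1) uniformly, and $b^\circ=b+\phi+\phi'$.

For $|t-t_c|\le R$, the term $\phi'$ equals $c_3R^2/4$. Elsewhere it is at least $-c_3R^2/4$, while $b-\varepsilon\ge c_3R^2$. Moreover, $|\varepsilon|+|\phi|\le c_3R^2/8$ and $\kappa^\circ=\kappa+O(R)$. Thus $q^\circ$ satisfies (23) at scale $R$, with constants independent of $L_1$. By (24), $d_N^\circ\le CL_1^{-5/2}\le1/2$ once $L_1$ is fixed large.

Since $\int\phi'^2/q\,dt\le CR^5$, the likelihood ratio of the two $N$-samples has second moment at most $e^{CNr^5}$. By Cauchy–Schwarz, an event of probability at least $1/4$ under $q^\circ$ has probability at least $e^{-CNr^5}/16$ under $q$. Under $q^\circ$, one of the two error probabilities of any test between MS and GM is at least $1/4$. Hence

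$$1-d_N\ge e^{-CNr^5}/16 .\tag{32}$$

If $R$ is not small, then $r\asymp1$. We instead take a positive $C^2$ density $q^\circ\le\Lambda_1/2$ that equals $q$ outside a compact interval. It satisfies (23) with $r=1$, and the likelihood ratio is at most $e^{CN}$. So (32) holds again. This completes (6) and gives the lower bound on $1-d_N$ in (7).

### 5.3 Brittle behavior

Let $\mu\le-1$, so that $\varepsilon=-r^2$. If $2Lr\le1$, we use the statistic $S$ above.

Otherwise $r\asymp1$, and we take $\chi=1_I$ with $I=[t_c-L',t_c+L']$. Then $B^{MS}=0$, and $B^{GM}$ comes only from the spans containing the two endpoints of $I$. Each contributes at most $C\Delta^2/N\le C\Delta$. By (18) and (20), the exponential bound in (28) remains valid, with $B^*$ a constant times the sum of $V^*$ at these endpoints.

Choose $s=cr\le1$ so that $b\le-r^2/2$ on $[t_c-s,t_c+s]$. On $G$, (29) gives

$$V^{MS}(t)\ge F(t)-F(t-s)+cNr^3\qquad(t_c\le t\le t_c+s).$$

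Integration yields

$$A\ge c_4Nr^4+X',\qquad X'=\int_{t_c}^{t_c+s}\big[F(t)-F(t-s)\big]e^{2t}dt .$$

Both $X$ and $X'$ are sums of $N$ independent centered terms, bounded by $Cr$ and with variance at most $Cr^3$. By Bernstein's inequality and (28), each of $|X|$, $|X'|$ and $B^*$ exceeds $c_4Nr^4/8$ with probability at most $Ce^{-cNr^5}$. The same bound holds for $\mathbb P(G^c)$. Outside these events, (27) gives

$$S^{GM}<\tfrac12c_4Nr^4<S^{MS}.$$

Hence $1-d_N\le Ce^{-cNr^5}$. In particular $d_N\ge1/2$ for $\mu\le-K$, with $K$ a large constant, while (30) covers $-K\le\mu\le-1$. This proves (7).

## 6. Avalanche distribution

**MS dynamics.** Fix $\Lambda\ge\Lambda_c$ and $t\ne t_c$, and condition on a threshold at $t$. On the scale $dw=Na(t)\,dt$, the other thresholds converge to a Poisson process of rate $g(t)<1$. The point $t$ is regular for large $N$. By (18) and (19), only a neighborhood of bounded $w$-length matters, with probability arbitrarily close to one.

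Thus $V$ converges locally to the stationary workload of a queue with Poisson arrivals and unit service times. An arrival finds this queue empty with probability $1-g$. It then starts a busy period of $\Delta$ customers with the Borel probability $(g\Delta)^{\Delta-1}e^{-g\Delta}/\Delta!$ [10]. Integration against $q\,dt$ gives (8).

**GM dynamics.** For $\Lambda>\Lambda_c$, (8) follows from (5), because $D(\Delta)/N\le1$.

At $\Lambda=\Lambda_c$, use (31) with a small *fixed* $R$. For $q^\circ$ the distance between the two records tends to zero by (24). The densities $q$ and $q^\circ$ agree outside $[t_c-4R,t_c+4R]$ and give this interval the same mass. We can therefore couple the samples so that $Z=Z^\circ$ outside it.

Both averaged curves are strictly increasing, and the ratio of each sawtooth to its average tends to 1 uniformly in probability. With probability tending to one, the following then holds for all loads simultaneously.

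- If $\zeta<\bar Z(t_c-5R)$, both sawteeth exceed $\zeta$ for $t\ge t_c-4R$.
- If $\zeta>\bar Z(t_c+5R)$, both lie below $\zeta$ for $t\le t_c+4R$.

In either case, each rule of Section 2.1 selects the same state in the two samples. This proves the assertion about records with a neighborhood of $\bar Z(t_c)$ deleted. The intermediate loads break only $O(RN)$ elements, so letting $N\to\infty$ and then $R\to0$ proves (8) for GM.

Finally, at $\Lambda=\Lambda_c$ Stirling's formula gives

$$p_a(\Delta)\sim\frac{\Delta^{-3/2}}{\sqrt{2\pi}}\int\frac{1-g}{g}\,\big(ge^{1-g}\big)^\Delta q\,dt .$$

Away from $t_c$ the contribution is exponentially small. Near $t_c$ we have $1-g\sim\gamma u^2$, with $u=t-t_c$. Laplace's method reduces the integral to $q(t_c)\int\gamma u^2e^{-\Delta\gamma^2u^4/2}du$, which gives (9). For the Weibull law, $\gamma=\rho(\rho+1)/2$ and $q(t_c)=(\rho+1)e^{-1-1/\rho}$.

## 7. Conclusions

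The agreement of exponents proposed in [4] is a consequence of a much stronger equivalence. In a ductile bundle, the probability of any event defined by the failure record changes by at most $O(N^{-1/2})$ when MS is replaced by GM. The reason is that the two kinds of avalanche occupy cells of the same volume to leading order. The first correction, summed over all avalanches, cancels by the sum rule (26).

The equivalence ends in a window of width $N^{-2/5}$ around the brittle-to-ductile transition. The associated scale $r=N^{-1/5}$ contains of order $N^{4/5}$ thresholds, consistent with the cut-off measured in [4]. At the transition, the limiting size distributions agree for every $\Delta$, yet one record suffices to guess the strategy with a non-vanishing advantage. This advantage comes entirely from loads close to the critical one.

Our upper bounds on $d_N$ also apply when only avalanche sizes are observed, whereas the lower bounds use the loads as well. We have not determined whether $d_N$ converges to a universal function of $\mu$ inside the window.
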